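\documentclass[12pt,a4paper,oneside]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{problem}{Problem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]

\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\inte}{int}

\begin{document}
\title{A short proof of the characterization of strongly monotypic polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bui's characterization of the strongly
monotypic polytopes in all dimensions, through a normal form with two
types of summands. His bound for Hadwiger's covering conjecture in this
class is also proved directly.
\end{abstract}

\maketitle

\section{Introduction}
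McMullen, Schneider and Shephard \cite{mss} called a polytope $P$
\emph{monotypic} if the set $N(P)$ of its outer facet normals determines
its combinatorial type. They called $P$ \emph{strongly monotypic} if
$N(P)$ determines the combinatorial type of the whole arrangement
$\mathcal A(P)$ of facet hyperplanes. The latter holds exactly when every
nonempty intersection of two translates of $P$ is a Minkowski summand of
$P$, by \cite{mss} in one direction and \cite{bui-generating} in the
other.

The list of such polytopes in $\mathbb R^3$ was begun in \cite{mss} and
completed by Borowska and Grzybowski (see \cite{bg}). Bui \cite{bui}
settled all dimensions. His answer consists of fifteen conditions on the
normals. Their necessity is proved one at a time, and their sufficiency
by a long case analysis of the choices of $n+1$ normals. We give a
shorter proof.

The starting point is a local criterion. Vectors are in \emph{conical
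position} if $0$ is not in their convex hull and none of them is a
nonnegative combination of the others. A \emph{circuit} is a nonzero
linear relation $\sum_x c_xx=0$ with minimal support. Its \emph{sides} are
$C^+=\{x:c_x>0\}$ and $C^-=\{x:c_x<0\}$. A circuit is \emph{bad} if each
side has at least two elements, and a finite set of vectors is
\emph{good} if it has no bad circuit.

\begin{theorem}\label{thm:criterion}
For an $n$-dimensional polytope $P\subset\mathbb R^n$ the following are
equivalent: (i) $P$ is strongly monotypic; (ii) no $n+1$ normals of $P$
are in conical position; (iii) $N(P)$ is good.
\end{theorem}

A \emph{set of normals} is a finite set of nonzero vectors that
positively spans $\mathbb R^n$. Positive multiples of a vector are
identified, so we may rescale freely. The characterization amounts to the
following problem.

\begin{problem}\label{prob:main}
Describe all good sets of normals.
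\end{problem}

A \emph{skeleton} of a set of normals $X$ is a subset
$E=E_1\sqcup\dots\sqcup E_k$ such that
$\mathbb R^n=\spn E_1\oplus\dots\oplus\spn E_k$ and each \emph{block}
$E_i$ is the vertex set of a simplex with $0$ in its relative interior.

\begin{theorem}\label{thm:skeleton}
Every good set of normals has a skeleton.
\end{theorem}

Write $\sigma(S)=\sum_{e\in S}e$, and scale the skeleton so that
$\sigma(E_i)=0$ for all $i$. For a union $F$ of blocks, put
$X_F=X\cap\spn F$. A family of sets is \emph{laminar} if any two members
are disjoint or nested. A vector of a finite set is \emph{extreme} if it
is not in the positive hull of the others.

A \emph{frame} on $F$ is a partition into nonempty \emph{parts} of one of
two kinds: $F$ is one block, cut into three parts, or $F$ consists of two
blocks, each cut into two parts. The \emph{part sums} $\sigma(A)$
positively span a plane $\Pi$. We denote by $Y$ the set formed by the
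part sums and the vectors of $X\cap\Pi$.

\begin{definition}
The set $X_F$ is of \emph{tree type} if $F$ is a block and there are
$e_0\in F$, $t\ge0$ and a laminar family $\mathcal S$ of nonempty proper
subsets of $F$ such that
\[
 X_F=\{\sigma(S): e_0\notin S\in\mathcal S\}\cup
     \{\sigma(S)+te_0: e_0\in S\in\mathcal S\}.
\]
It is of \emph{plane type} if there are a frame on $F$ and a laminar
family $\mathcal S$ of nonempty sets, each contained in a part, such that
\[
 X_F=(X\cap\Pi)\cup\{\sigma(S):S\in\mathcal S\}
\]
and $\sigma(A)$ is extreme in $Y$ for every part $A$ with $|A|\ge2$.
\end{definition}

\begin{theorem}\label{thm:main}
For a set of normals $X$ with a skeleton $E$, the following are
equivalent.
\begin{enumerate}
\item[(i)] $X$ is good.
\item[(ii)] $E\cup\{p,q\}$ is good for all $p,q\in X$.
\item[(iii)] The blocks can be grouped into single blocks and pairs $F$
so that $X$ is the union of the sets $X_F$, and each $X_F$ is of tree
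type or of plane type.
\end{enumerate}
\end{theorem}

The skeleton is arbitrary here, so Theorems \ref{thm:skeleton} and
\ref{thm:main} solve both Problems 1.1 and 1.2 of \cite{bui}. Section
\ref{sec:pairs} recovers Bui's list of conditions and its sufficiency.
The skeleton also gives Hadwiger's covering conjecture for this class.

\begin{theorem}\label{thm:hadwiger}
Let $P\subset\mathbb R^n$ be strongly monotypic, and let
$E_1,\dots,E_k$ be the blocks of a skeleton of $N(P)$. For some
$\epsilon>0$, the polytope $P$ is covered by $|E_1|\cdots|E_k|\le2^n$
translates of $(1-\epsilon)P$.
\end{theorem}

Two observations replace the case analysis of \cite{bui}. First, a frame
whose plane carries five rays controls all the other normals. This treats
the exceptional configurations in one block and the interaction of two
blocks together. Second, splitting an extreme vector into two summands
preserves goodness, which reduces sufficiency to planar sets and one
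cyclic configuration.

Theorems \ref{thm:criterion}, \ref{thm:skeleton} and \ref{thm:hadwiger}
are due to Bui \cite{bui}. From him we also take skeletons, supports,
strange indices and the method of reading conical position from the signs
of a relation. Propositions \ref{prop:one} and \ref{prop:two} condense his
computations. In \cite{bui,bui-generating}, Theorem \ref{thm:criterion}
is derived from two conditions of \cite{mss} and an auxiliary criterion
for monotypic polytopes. We work from the definition, and neither use nor
reprove that auxiliary criterion. A proof of Theorem \ref{thm:hadwiger}
that avoids the classification was given in \cite{bui-hadwiger}. Ours
uses the same cones, with one circuit in place of the uniqueness of the
simplicial fan. The outside results we need are two standard facts on
oriented matroids and the equivalence of covering and illumination. Each
is stated before it is used.

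\section{Proof of the criterion}\label{sec:criterion}
Let $X=N(P)$, and let $h_P$ be the support function of $P$. For a circuit
$c$ of $X$ and $h\in\mathbb R^X$, write $c\cdot h=\sum_xc_xh(x)$. For
every $z\in\mathbb R^n$,
\begin{equation}\label{eq:slack}
 c\cdot h_P=\sum_x c_x\bigl(h_P(x)-\langle x,z\rangle\bigr).
\end{equation}

\begin{lemma}\label{lem:sign}
If $|C^-|\le1$, then $c\cdot h_P>0$.
\end{lemma}
\begin{proof}
In \eqref{eq:slack}, take $z$ in the relative interior of the facet whose
normal is in $C^-$, or in $\inte P$ if $C^-$ is empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
(ii)$\iff$(iii). Any $n+1$ normals contain the support of a circuit. If
they are in conical position, neither side is empty or a singleton, so
the circuit is bad. Conversely, the support of a bad circuit extends to
$n+1$ normals spanning $\mathbb R^n$. These satisfy no other relation, up
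to scaling, so they are in conical position.

(iii)$\implies$(i). Let $N(Q)=X$. The cells of $\mathcal A(Q)$ and their
incidences are given by the sign vectors of the linear functionals
$(z,1)$ on the vectors $(x,-h_Q(x))$, $x\in X$, and $(0,1)$. The signs of
the maximal minors of a spanning configuration determine the set of sign
vectors of linear functionals on it \cite[Chapter 3]{om}. A minor
involving $(0,1)$ does not depend on $Q$. Any other minor equals
$c\cdot h_Q$, where the cofactor vector $c$ does not depend on $Q$ and is
zero or a circuit. Since $X$ is good, Lemma \ref{lem:sign} shows that its
sign does not depend on $Q$ either.

(i)$\implies$(iii). Let $H$ be the set of $h\in\mathbb R^X$ such that for
each $x\in X$ some point $z$ has $\langle x,z\rangle=h(x)$ and
$\langle y,z\rangle<h(y)$ for all $y\ne x$. This is the set of support
numbers of the polytopes with normals $X$, and it is open and convex. For
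every $w\in\mathbb R^n$ it contains
$h(x)=h_P(x)+|\langle x,w\rangle|$, as one sees by replacing $z$ with
$z\pm w$.

Suppose that $c$ is a bad circuit. For $x\in C^+$ the set $C^-\cup\{x\}$
is independent, so we can take $w$ orthogonal to $C^-$ with
$\langle x,w\rangle$ arbitrarily large. This gives $h\in H$ with
$c\cdot h>0$. By symmetry $c\cdot h$ is also negative somewhere on $H$,
so it vanishes at some $h\in H$. Extend the support of $c$ to $n+1$
spanning normals. Their hyperplanes for this $h$ have a common point,
which is a vertex of the arrangement incident to more than $2^n$ regions.
For a generic member of $H$, every vertex is incident to exactly $2^n$
regions. The two arrangements are not equivalent.
\end{proof}

\section{The tools used in the proofs}\label{sec:tools}
We use three facts about circuits. The first and third follow at once
from the definition. The second is the standard conformal decomposition
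\cite[Chapter 6]{ziegler}.
\begin{enumerate}
\item[(C1)] A nonzero relation is a circuit if deleting some vector from
its support leaves an independent set.
\item[(C2)] Every relation is a sum of circuits whose positive and
negative sides lie in its positive and negative supports, respectively.
\item[(C3)] If $Z$ is independent, a circuit among other vectors modulo
$\spn Z$ becomes a true circuit after adding terms from $Z$. A bad
circuit stays bad.
\end{enumerate}

Given a skeleton $E$, every $p\in\mathbb R^n$ can be written uniquely as
$p=\sum_{e\in E}p(e)e$, where the \emph{coordinates} $p(e)$ have minimum
$0$ on each block. All other representations arise by adding a constant
on each block. Hence $p\mapsto p(a)-p(b)$ is linear whenever $a,b$ lie in
one block, and a subset of $E$ containing no whole block is independent.
The \emph{support} of $p$ is $S_p=\{e:p(e)>0\}$. For $p\in X\setminus E$
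we have $|S_p|\ge2$.

\begin{lemma}\label{lem:test}
Let $p,q\in X\setminus E$ be distinct vectors in the span of a block $F$,
and let $a,b\in F$ with $p(a)\ne p(b)$. Every relation
$\alpha p+\beta q=\sum_{e\in F\setminus\{a,b\}}c_ee$ with
$\alpha\beta\ne0$ is a circuit.
\end{lemma}
\begin{proof}
The functional $y\mapsto y(a)-y(b)$ vanishes on the independent set
$F\setminus\{a,b\}$ but not on $p$. Apply (C1), deleting $q$.
\end{proof}

\section{Proof of Theorem \ref{thm:skeleton}}
Let $E$ be a minimal positively spanning subset of $X$, that is, a
positive basis (see \cite{mckinney} for this classical notion). All
vectors of $E$ are extreme in $E$, so no circuit of $E$ has a side of
size one. As $E$ is good, every circuit has an empty side. By (C2), the
positive part of any relation on $E$ is then itself a relation.

Let $c,d$ be nonnegative circuits sharing a vector $e$, scaled so that
$c_e=d_e$. The positive parts of $c-d$ and $d-c$ are relations with
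strictly smaller supports than $c$ and $d$, so they vanish and $c=d$.
Thus the supports $E_1,\dots,E_k$ of the circuits are disjoint. They
cover $E$, since $-e\in\pos E$ for each $e\in E$. Each is the vertex set
of a simplex with $0$ in its relative interior, and their spans are
independent by (C2). \qed

\section{Solution of Problem \ref{prob:main}}\label{sec:solution}
The next three propositions assume condition (ii) of Theorem
\ref{thm:main}. They are proved in Section \ref{sec:propositions}. A
\emph{bridge} is a vector whose support consists of two elements from
different blocks.

\begin{proposition}\label{prop:one}
Each $p\in X\setminus E$ is a bridge or, after scaling, has the form
$\sigma(S_p)+te$ with $S_p$ inside one block, $e\in S_p$ and $t\ge0$.
\end{proposition}

We always use this scaling. If $t>0$, then $e$ is the \emph{strange
index} of $p$.

\begin{proposition}\label{prop:two}
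Let $p,q\in X\setminus E$ be distinct vectors in the span of a block $F$.
Put $L=S_p\setminus S_q$, $M=S_p\cap S_q$ and $R=S_q\setminus S_p$. Then
one of the following holds.
\begin{enumerate}
\item[(a)] $M=\emptyset$, and at most one of $p,q$ has a strange index.
\item[(b)] One support is properly contained in the other, and $p=q$ on
$M$.
\item[(c)] $S_p=S_q$, and $p,q$ do not have different strange indices
unless $|M|=2$.
\item[(d)] $S_p\cup S_q=F$, $|M|=1$, $p$ is constant on $L$, and $q$ is
constant on $R$.
\item[(e)] $S_p\cup S_q=F$, $L=\{a\}$, $R=\{b\}$, and
$1/p(a)+1/q(b)\le1$.
\end{enumerate}
\end{proposition}

Call a frame \emph{rich} if $|Y|\ge5$. Bridges and cases (c)--(e) all
produce rich frames, as follows.
\begin{itemize}
\item A bridge with support $\{e,e'\}$, where $e\in E_i$ and $e'\in E_j$,
lies in the plane of the frame
$\{e\},\,E_i\setminus\{e\},\,\{e'\},\,E_j\setminus\{e'\}$.
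\item In case (c), one of $p,q$ has a strange index $e$, because
$p\ne q$. Both lie in the plane of the frame
$\{e\},\,M\setminus\{e\},\,F\setminus M$.
\item In cases (d) and (e), both lie in the plane of the frame $L,M,R$.
(In (e), the strange indices are $a$ and $b$.)
\end{itemize}
These vectors are not part sums, since their supports meet two parts.
Together with the part sums they give five elements of $Y$.

\begin{proposition}\label{prop:rich}
If a frame on $F$ is rich, then $X=X_F\cup X_{E\setminus F}$, and $X_F$
is of plane type with respect to this frame.
\end{proposition}

Sufficiency rests on the next lemma, whose operation is, in matroid
terms, a parallel connection with a triangle. By Carath\'eodory's
theorem, a vector is extreme exactly when it is never alone on its side
of a circuit.

\begin{lemma}\label{lem:split}
Let $u$ be an extreme vector of a good set $W$, and let $u=a+a'$ with
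$a\notin\spn W$. Then $W\cup\{a,a'\}$ is good. Its extreme vectors
include $a$, $a'$ and all extreme vectors of $W$ other than $u$.
\end{lemma}
\begin{proof}
Every relation has equal coefficients at $a$ and $a'$. So the new
circuits are $u=a+a'$ and those obtained from a circuit of $W$ by
substituting $a+a'$ for $u$. In such a circuit of $W$ the side of $u$ has
at least two elements, so the opposite side has at most one. The
substitution does not change the opposite side. Thus no new circuit is
bad, and only $u$ can become alone on its side.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i)$\implies$(ii) is trivial.

(ii)$\implies$(iii). If there is a rich frame, apply Proposition
\ref{prop:rich} and use induction on the number of blocks for
$X_{E\setminus F}$. Otherwise there are no bridges, so $X$ is the union
of the sets $X_F$ over the blocks $F$. Moreover, only cases (a) and (b)
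occur, so the supports in $X_F$ form a laminar family. If no vector of
$X_F$ has a strange index, we have tree type with $t=0$.

Otherwise fix $p=\sigma(S_p)+te_0\in X_F\setminus E$ with $t>0$, and let
$q\in X_F\setminus E$ be another vector. If $e_0\in S_q$, then
$q(e_0)=1+t$ by (b). Conversely, if $q$ has a strange index, then (a)
fails and (b) holds. The smaller support contains the strange index of
its own vector, and $p=q$ there, so both strange indices are $e_0$. Hence
$X_F$ is of tree type.

(iii)$\implies$(i). The spans of the groups are independent, so every
circuit lies in a single $X_F$. Subsets of good sets are good. We may
therefore enlarge $\mathcal S$ to a maximal laminar family of nonempty
subsets of each part (plane type) or of $F$ (tree type). Every member $S$
with $|S|\ge2$ is then a disjoint union of two members $S',S''$. Starting
from a small good set, we apply Lemma \ref{lem:split} from the top down
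to the splittings $\sigma(S)=\sigma(S')+\sigma(S'')$. Each step leaves
the current span, because all earlier vectors are constant on $S$ and
$\sigma(S')$ is not. It remains to give the starting sets.

For plane type, start from $Y$. It is good, since a circuit in a plane
has at most three elements, and the part sums to be split are extreme by
assumption. For tree type with $t=0$, start from the two opposite vectors
$\sigma(S')$ and $\sigma(S'')$, where $F=S'\sqcup S''$.

For tree type with $t>0$, let
$\{e_0\}=S_0\subset S_1\subset\dots\subset S_m=F$ be the members
containing $e_0$. Every other member lies inside one of the members
$S_i\setminus S_{i-1}$. Put
\[
 w_i=\sigma(S_i)+te_0,\qquad
 u_i=\sigma(S_i\setminus S_{i-1})=w_i-w_{i-1}.
\]
We start from $W=\{w_0,\dots,w_{m-1},u_1,\dots,u_m\}$, which for $m\ge2$
represents a whirl in the sense of Tutte \cite{tutte}. We must show that
$W$ is good and that each $u_i$ is extreme.

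We have $w_m=\gamma w_0$ with $\gamma=t/(1+t)\in(0,1)$. Extend the
indices to $\mathbb Z$ by $w_{i+m}=\gamma w_i$ and $u_{i+m}=\gamma u_i$,
which adds no new rays. Then
\begin{equation}\label{eq:whirl}
 w_j=w_i+u_{i+1}+\dots+u_j\qquad(i<j\le i+m),
\end{equation}
which for $j=i+m$ reads $0=(1-\gamma)w_i+u_{i+1}+\dots+u_{i+m}$.

Every circuit of $W$ is one of these relations. Indeed, both
$u_1,\dots,u_m$ and $w_0,\dots,w_{m-1}$ are bases of $\spn W$, so a
circuit contains some $w_i$. In the second basis, only $w_i,u_i,u_{i+1}$
have a component along $w_i$. So the circuit contains $u_{i+1}$ or $u_i$.
In the first case it also contains $w_{i+1}$ or $u_{i+2}$, and so on,
until we meet some $w_j$ with $j\le i+m$. The circuit then contains the
support of \eqref{eq:whirl}, and so it is that relation. The second case
is the same with decreasing indices. In \eqref{eq:whirl} the left side
has at most one vector and no $u_l$ is alone on its side, as required.
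\end{proof}

\section{Reduction to conditions on pairs}\label{sec:pairs}
We now put Theorem \ref{thm:main} in the form given in \cite{bui}.

\begin{corollary}\label{cor:list}
A set of normals $X$ with a skeleton $E$ is good if and only if it
satisfies the conclusions of Propositions \ref{prop:one} and
\ref{prop:two} and the following condition.
\begin{enumerate}
\item[(f)] Let $p\in X$ be a bridge with $S_p\cap E_i=\{e\}$, and let the
support of $q\in X\setminus E$ meet $E_i$. Then either $q=\sigma(S)$ with
$S\subseteq E_i\setminus\{e\}$, or $q$ is a bridge between the same two
blocks as $p$, and $e\in S_q$ in case $|E_i|>2$.
\end{enumerate}
\end{corollary}
\begin{proof}
For the necessity of (f), apply Proposition \ref{prop:rich} to the frame
of $p$. Either $q$ is the sum of a subset of a part, or $q\in\Pi$ and
$S_q\cap E_i$ is $\{e\}$ or $E_i\setminus\{e\}$. With Proposition
\ref{prop:one}, this gives (f).

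For sufficiency, it is enough by Theorem \ref{thm:main} to check (iii)
for each set $E\cup\{p,q\}$. Vectors whose supports meet no common block
can be treated separately. A single vector that is not a bridge gives
tree type, and so does a pair as in (a) or (b).

In all other cases we use the rich frame from Section \ref{sec:solution}.
Each of $p,q$ lies in $\Pi$ or is the sum of a subset of a part. So we
only need, for each part $A$ with $|A|\ge2$, a linear functional that is
positive on $\sigma(A)$ and nonpositive on the rest of $Y$. Fix $x\in A$.
For bridges and in cases (c) and (d), take $y\mapsto y(x)-y(e)$. Here $e$
is, respectively, the support element of the bridge in the block of $A$,
the chosen strange index, or the element of $M$. In case (e) we have
$A=M$, and we take
\[
 y\mapsto y(x)-\frac{y(a)}{p(a)}-\Bigl(1-\frac1{p(a)}\Bigr)y(b).
\]
This is $1$ on $\sigma(M)$, negative on $a$ and $b$, zero on $p$, and
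nonpositive on $q$ by the inequality in (e).
\end{proof}

In the numbering of \cite{bui}, our Proposition \ref{prop:one} is his
Propositions 5.1 and 6.1, and our Proposition \ref{prop:two} is his
6.2--6.7. Condition (f) is his 5.2--5.5, the laminarity in 5.5 being
supplied by (a) and (b). So Corollary \ref{cor:list} contains his
sufficiency Theorems 5.1 and 6.1. His remaining Propositions 6.8--6.10
restrict a third support in cases (d) and (e). They follow from
Proposition \ref{prop:rich}: such a support lies inside one of $L,M,R$ or
is the union of two of them, and $L\cup R$ is excluded by Proposition
\ref{prop:two} when $|L|,|R|\ge2$.

\section{Proof of Theorem \ref{thm:hadwiger}}
We use Boltyanski's theorem \cite[Chapter VI]{bms}. A convex body $P$ is
covered by $N$ translates of $(1-\epsilon)P$ for some $\epsilon>0$ if
there are $N$ vectors such that, for each boundary point $z$, one of
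them, $v$, satisfies $z+\delta v\in\inte P$ for some $\delta>0$.

Deleting one element from each block gives $|E_1|\cdots|E_k|$ bases $B$,
whose positive hulls cover $\mathbb R^n$. Choose $v_B$ with
$\langle b,v_B\rangle=-1$ for all $b\in B$. Let $z$ be a boundary point
and $V$ the set of normals of the facets through $z$. Choose $B$ with
$\sum_{x\in V}x=\sum_{b\in B}\lambda_bb$ and all $\lambda_b\ge0$.

For $x\in V\setminus B$, fact (C2) applied to this relation gives a
circuit $c$ with $x\in C^+\subseteq V$ and $C^-\subseteq B$. By
\eqref{eq:slack} we have $c\cdot h_P\le0$, so $|C^-|\ge2$ by Lemma
\ref{lem:sign}. As $N(P)$ is good, $C^+=\{x\}$, and hence $x\in\pos B$.
Thus $\langle x,v_B\rangle<0$ for all $x\in V$, and
$z+\delta v_B\in\inte P$ for small $\delta>0$. Finally,
$|E_i|\le2^{|E_i|-1}$ and $\sum_i(|E_i|-1)=n$. \qed

\section{Proofs of the propositions}\label{sec:propositions}
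The assumption throughout is that no bad circuit of $X$ has at most two
vectors outside $E$.

\begin{proof}[Proof of Proposition \ref{prop:one}]
Let $S_p$ meet $E_i$, and scale $p$ so that its least positive coordinate
on $E_i$ is $1$. Consider the relation
\[
 p=\sum_{e\in E_i}(p(e)-1)e+\sum_{e\notin E_i}p(e)e.
\]
It omits an element of every block, so it is a circuit by (C1). Some
coefficient on the right is negative, so at most one is positive. If
$S_p\subseteq E_i$, this gives the stated form. Otherwise $S_p$ has
exactly one element outside $E_i$. The same argument for the block of
that element shows that $p$ is a bridge.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:two}]
First suppose that $M\ne\emptyset$ and $S_p\cup S_q\ne F$. For $a\in M$,
the relation
\[
 q(a)\,p-p(a)\,q=\sum_{e\in F}\bigl(q(a)p(e)-p(a)q(e)\bigr)e
\]
omits $a$ and an element outside both supports. It is a circuit by Lemma
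\ref{lem:test}, so the coefficients on the right cannot have both signs.
Thus the ratio $p(e)/q(e)\in[0,\infty]$, considered on $S_p\cup S_q$, is
largest or smallest at each point of $M$. It therefore takes at most two
values, one of them finite and positive, and so $L$ or $R$ is empty.

If exactly one is empty, then $p$ and $q$ are proportional on $M$. As
$|M|\ge2$, both have minimum $1$ there, and (b) holds. If both are empty,
then different strange indices and a third element of $M$ would give
three ratios, so (c) holds.

Now suppose that $M=\emptyset$ or $S_p\cup S_q=F$. Then $L$ and $R$ are
nonempty. Let $a\in L$ minimize $p$ on $L$, and let $b\in R$ minimize $q$
on $R$. By Lemma \ref{lem:test},
\[
 \frac{p}{p(a)}+\frac{q}{q(b)}
 =\sum_{e\in F}\Bigl(\frac{p(e)}{p(a)}+\frac{q(e)}{q(b)}-1\Bigr)e
\]
is a circuit, so at most one coefficient on the right is positive.

If $M=\emptyset$, then $p(a)=q(b)=1$ and every strange index has a
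positive coefficient, which gives (a). Let $M\ne\emptyset$. If $p(a)=1$
or $q(b)=1$, all coefficients on $M$ are positive. Then $|M|=1$ and the
nonnegative coefficients on $L\cup R$ vanish, which is (d). Otherwise $a$
and $b$ are strange indices, so $L=\{a\}$ and $R=\{b\}$. Each coefficient
on $M$ equals $1/p(a)+1/q(b)-1$. This gives (d) if $|M|=1$ and (e) if
$|M|\ge2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rich}]
Call the parts of the frame and the blocks outside $F$ \emph{cells}.
Choose distinct elements $a,a'$ in a cell $A$ and one representative in
every other cell. We work modulo the span of the remaining elements of
$E$, which are independent.

A vector vanishes in this quotient exactly when, on each block, its
coordinates at the chosen elements agree. Vectors of $\Pi$ are constant
on cells. So $\Pi$ embeds in the quotient, and $a$ stays outside it, as
the functional $y\mapsto y(a)-y(a')$ shows. Put $u=\sigma(A)$, which is a
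part sum or $0$. In the quotient $u=a+a'$, and every other part sum
equals its representative. Hence all vectors of $Y\setminus\{u\}$ are
images of vectors of $X$, and the part sums among them are images of
vectors of $E$. By (C3), the quotient has no bad circuit with at most two
vectors coming from outside $E$.

\emph{Step 1: if $A$ is a part, then $u$ is extreme in $Y$.} Otherwise
$a+a'=\alpha y+\beta y'$ with $\alpha,\beta>0$ and independent
$y,y'\in Y\setminus\{u\}$, and this is a bad circuit.

\emph{Step 2: if $r\in X$ and $r(a)>r(a')$, then $r$ is a multiple of $a$
in the quotient.} After scaling, $r=a+z$ with $z\in\Pi$. Suppose that
$z\ne0$. If $A$ is not a part, $Y\setminus\{u\}$ has at least five
vectors. If $A$ is a part, it has at least four, and by Step 1 they lie
in a closed half-plane. In both cases two of them, $y$ and $y'$, lie in
the same open half-plane $D$ of $\Pi$ bounded by the line $\mathbb Rz$.
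Exchanging them if necessary, we get $z=\alpha y-\beta y'$ with
$\alpha,\beta>0$. So
\[
 r+\beta y'=a+\alpha y
\]
is a bad circuit. This is a contradiction if $y$ or $y'$ can be chosen to
be a part sum.

If not, then $u\in D$ and $D$ contains no other part sum, because the
part sums positively span $\Pi$. After scaling, one of the two vectors is
$y=u+sz$ with $s\notin\{0,1\}$. Then $y=(1-s)a+a'+sr$, which is a bad
circuit if $s<0$ or $s>1$. If $0<s<1$, take a part sum $v$ strictly on
the same side of $\mathbb Ry$ as $z$. Since $u=y-sz$ lies on the other
side, $v\notin D$. Hence $z=\alpha v+\beta y$ with $\alpha>0$ and
$\beta\ge0$, and
\[
 r+a'=y+(1-s)z=\bigl(1+(1-s)\beta\bigr)y+(1-s)\alpha v
\]
is a bad circuit. In these last two circuits only $r$ and $y$ can come
from outside $E$. So $z=0$.

\emph{Step 3: conclusion.} The representatives were arbitrary, and each
block of $F$ has at least two parts. Thus Step 2 shows the following
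whenever $r(a)>r(a')$. The vector $r$ vanishes on every block of $F$ that
does not contain $A$, and if $A$ is a part, then $r$ has the value
$r(a')$ on all of its block outside $A$.

If $r$ is nonzero on a block outside $F$, take that block as $A$ to see
that $r$ vanishes on $F$. So $X=X_F\cup X_{E\setminus F}$. If
$r\in X_F\setminus\Pi$, then $r$ is not constant on some part $A$. Let
$a$ maximize $r$ on $A$. Every smaller value of $r$ on $A$ equals its
value on the rest of the block. So $r$ takes just two values on this
block, the larger one only inside $A$, and $r$ is a positive multiple of
$\sigma(S)$ with $S\subset A$. Two such sets inside one part cannot cover
a block, so they are disjoint or nested by Proposition \ref{prop:two}.
Together with Step 1, this says that $X_F$ is of plane type.
\end{proof}

\end{document}
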